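# Bose-Einstein Condensation in Static Taub and Mixmaster Universes of Arbitrary Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal Bose gas in a static mixmaster universe, with principal radii $\ell_1\ge\ell_2\ge\ell_3$, is compared with the same gas in the Einstein universe of equal volume. No expansion in the anisotropy is made. It is proved that the anisotropy increases the condensate at every temperature if and only if $\ell_1^{-2}+\ell_2^{-2}\ge\frac34(\ell_1\ell_2\ell_3)^{-2/3}$. For the Taub universe with anisotropy parameter $d\neq0$, this means every prolate configuration and the oblate configurations with $d\le485/27$. Beyond the threshold the effect is reversed at low temperature. The result holds for every particle number, in the canonical and grand canonical ensembles, and for nonrelativistic and relativistic particles. It follows from a sharp inequality for the heat trace of homogeneous three-spheres.

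## 1 Introduction

Bose-Einstein condensation in the Einstein universe has been studied for nonrelativistic [1,2] and relativistic [3] gases. Quantum fields have also been studied on its homogeneous deformations, the Taub and mixmaster universes [4,5]. Huang [6] treated the nonrelativistic gas in the Taub universe to first order in $d$. He concluded, with one sign determined numerically, that an oblate deformation increases the condensate and a prolate one decreases it. The relativistic gas was left open.

That comparison keeps one radius fixed, and its first-order effect is entirely a change of volume (Sec. 2). The effect of shape begins at second order, and it is governed by the heat trace of the Laplacian at fixed volume. The high-temperature expansion of this trace is classical in the theory of the asymmetric top [7]. Its low-temperature behavior follows from the first eigenvalue, found by Lauret [8] after work of Urakawa [9]. Related extremal questions have been studied for the heat trace [10], for the determinant near the round three-sphere [11], and for free energies on deformed two-spheres [12]. We know of no earlier comparison for homogeneous three-spheres that holds at all temperatures.

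In this article we determine exactly when such a comparison holds. Section 2 describes the model and states the heat trace inequality. Section 3 derives its consequences for condensation. Sections 4 and 5 prove the inequality at high and low temperature, and Sec. 6 is a discussion. Three lemmas are proved in the Appendices. All numerical constants are rounded values of explicit elementary expressions or rapidly convergent series.

## 2 Model

The spatial metric is $\sum_i\ell_i^2(\sigma^i)^2$, where the $\sigma^i$ are the invariant one-forms on $S^3$. The volume is $16\pi^2\ell_0^3$, with $\ell_0=(\ell_1\ell_2\ell_3)^{1/3}$. The Taub universe has two equal radii $\ell_\perp$ and a third radius $\ell_\parallel$, and $d=\ell_\perp^2/\ell_\parallel^2-1$.

The Laplacian acts as $\sum_iJ_i^2/\ell_i^2$ on $n=2j+1$ copies of each spin $j=0,\frac12,1,\dots$ [4]. Write $X=j(j+1)$ and
$$H=aJ_1^2+bJ_2^2+cJ_3^2,\qquad Z(a,b,c)=\sum_j n\,{\rm Tr}_j\,e^{-H},\qquad Z_0(t)=Z(t,t,t).$$
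The function $Z$ is symmetric, convex and decreasing in its arguments. Poisson summation gives
$$Z_0(t)=2\sqrt\pi\,t^{-3/2}e^{t/4}(1-\eta),\qquad \eta(t)=2\sum_{k\ge1}\Big(\frac{8\pi^2k^2}{t}-1\Big)e^{-4\pi^2k^2/t}.\tag{2.1}$$
For $t\le\frac32$ we have $0<\eta<2\cdot10^{-10}t^3$.

By symmetry, the first variation of $Z$ at $a=b=c$ depends only on the variation of $abc$. To first order in $d$, the Taub universe is therefore thermodynamically the Einstein universe of radius $\ell_\perp(1-d/6)$. For this reason we compare at equal volume.

Let $a\le b\le c$, $e_1=a+b+c$ and $e_2=ab+bc+ca$. We need the following eigenvalues of $H$:

- $j=\frac12$: $e_1/4$, twice.
- $j=1$: $a+b$, $a+c$, $b+c$.
- $j=2$: $e_1+3a$, $e_1+3b$, $e_1+3c$ and $2e_1\pm2\sqrt{e_1^2-3e_2}$.

From $H=bX-(b-a)J_1^2+(c-b)J_3^2$ we get the bounds of Ref. 8,
$$H\ge aj^2+bj,\qquad H\ge aj^2+bj+\tfrac14(c-b)\quad(j\text{ half-odd}).\tag{2.2}$$
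Hence the lowest positive eigenvalue is $\min(e_1/4,\,a+b)$.

**Theorem 1.** *Let $0<a\le b\le c$, $a<c$ and $t=(abc)^{1/3}$. If $a+b\ge3t/4$, then $Z(a,b,c)<Z_0(t)$.*

Since $e_1/4>3t/4$, the hypothesis says that the first eigenvalue is at least that of the round sphere of equal volume. If it fails, the opposite inequality holds when $(a,b,c)$ is multiplied by a large factor. So the heat trace lies below the round one at all times *if and only if*
$$\ell_1^{-2}+\ell_2^{-2}\ge\tfrac34\,\ell_0^{-2}.\tag{2.3}$$
A prolate Taub universe has $\ell_2\le\ell_0$ and always satisfies (2.3). For an oblate one, (2.3) reads $(1+d)^{-1/3}\ge3/8$, that is, $d\le485/27$.

## 3 Bose-Einstein Condensation

Let $\lambda$ run over the eigenvalues of the Laplacian. The excitation energies are $\epsilon=\lambda/2m$ for a nonrelativistic gas and $\epsilon=\sqrt{\lambda+m^2}-m$ for a minimally coupled relativistic gas. Let $N_0$ be the occupation number of the constant mode.

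**Theorem 2.** *Suppose that the radii are not all equal and satisfy (2.3). Compare with the Einstein universe of equal volume, at any temperature and for either dispersion law.*

1. *In the grand canonical ensemble with mean particle number $N$, the mean of $N_0$ is strictly larger.*
2. *For the relativistic gas with antiparticles, $m>0$ and mean charge $Q>0$, the mean charge of the constant mode is strictly larger.*
3. *In the canonical ensemble, ${\rm Prob}(N_0\ge k)$ is strictly larger for every $k=1,\dots,N$.*

*If (2.3) fails, the mean condensate is strictly smaller in all three cases at sufficiently low temperature.*

*Proof.* Put $\sigma_k=\sum_{\lambda>0}e^{-k\beta\epsilon}$, and mark the Einstein values by a superscript $0$. Theorem 1 gives $\sigma_k<\sigma_k^0$ for all $k\ge1$. In the relativistic case this uses
$$e^{-\beta\sqrt{\lambda+m^2}}=\frac{\beta}{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-\beta^2/4s-s(\lambda+m^2)}\,ds .$$

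The fugacity $z$, or the chemical potential $\mu\in(0,m)$ of the charged gas, is fixed by
$$N=\sum_{k\ge1}z^k(1+\sigma_k),\qquad Q=\sum_{k\ge1}2\sinh(k\beta\mu)\,e^{-k\beta m}(1+\sigma_k).$$
Smaller $\sigma_k$ force a larger $z$ or $\mu$. The condensate is the part of each sum without $\sigma_k$, so it increases. This proves 1 and 2.

In the canonical ensemble ${\rm Prob}(N_0=N-r)\propto h_r$ for $0\le r\le N$, where
$$\sum_rh_rz^r=\prod_{\lambda>0}(1-ze^{-\beta\epsilon})^{-1}=\exp\sum_k\frac{\sigma_kz^k}{k}.$$
The sequence $h_r$ is a convolution of geometric sequences, so it is log-concave. Also $h^0=h*v$, where $\sum_r v_rz^r=\exp\sum_k(\sigma_k^0-\sigma_k)z^k/k$ has positive coefficients. Therefore
$$h_r^0/h_r=\sum_{i=0}^rv_i\,h_{r-i}/h_r$$
increases strictly with $r$. This monotone likelihood ratio implies 3.

As $\beta\to\infty$, the depletion of the condensate in each case is asymptotic to $\sigma_1$ times a positive constant independent of the geometry. If (2.3) fails, then $\sigma_1/\sigma_1^0\to\infty$. ∎

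## 4 Partition Function at High Temperature

This section proves Theorem 1 for $t\le\frac32$. Put
$$p=\sqrt{ab},\qquad A=\frac{a+b}2,\qquad\delta=\frac{b-a}2,\qquad W(a,b,c)=\frac{\sqrt{abc}}{2\sqrt\pi}\,Z(a,b,c).$$
We must show that $W<e^{t/4}(1-\eta)$. We also use
$$\Theta(c)=\sum_{K\in\mathbb Z/2}e^{-cK^2}=2\sqrt{\pi/c}\;\theta(c),\qquad\theta(c)=\sum_{k\in\mathbb Z}e^{-4\pi^2k^2/c},$$
$$\iota(c)=2\sum_{k\ge1}\Big(1+\frac{8\pi^2k^2}c\Big)e^{-4\pi^2k^2/c}.$$
On $c\le\frac92$ the function $\iota$ is convex and $\iota/c^3$ is increasing. Its values satisfy $\iota(\frac83)<2.3\cdot10^{-5}$ and $\iota(\frac92)<0.0058$.

The first lemma bounds a mixmaster universe by an average of Taub universes.

**Lemma 1.** *Let $s=A-\delta\cos\psi$, and let $\langle\cdot\rangle$ be the uniform average over $\psi$. Then $Z(a,b,c)\le\langle Z(s,s,c)\rangle$.*

Since $\langle1/s\rangle=1/p$, the formula $\mathbb E f=\langle pf(s)/s\rangle$ defines a probability average on $[a,b]$. In this notation
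$$W(a,b,c)\le\mathbb E\,W(s,s,c),\qquad\mathbb E s=p,\qquad\mathbb E s^2=pA.\tag{4.1}$$

**Lemma 2.** *Let $0<s\le c$. Then*
$$W(s,s,c)\le\theta(c)\,(1+s/3+s^2/8).\tag{4.2}$$
*If $c\le\frac92$, then also*
$$W(s,s,c)\le(1+\iota(c))\,M(s),\qquad M(s)=e^{s/4}+\frac{s(c-s)}{12c}\,e^{c/4}.\tag{4.3}$$

**Lemma 3.** *For $S>0$ we have $Z(0,S,S)\le\pi^2e^{S/4}/S^2$. If $\gamma=c-S/2>c_1>0$, then*
$$Z(0,S,c)\le U(\gamma)+(\Theta(c_1)-1)\,U(\gamma-c_1),\qquad U(\gamma)=\frac2S\Big(1+\frac1\gamma\Big)+\frac13+\frac S{16}.\tag{4.4}$$

We distinguish four cases.

### Case 1: $c\le a+a^2/8$

Let $T=J_1J_3+J_3J_1$. Then $[J_2,H]=i(c-a)T$, $[J_2,T]=2i(J_1^2-J_3^2)$ and ${\rm Tr}_jT^2=nX(4X-3)/15$. Duhamel's formula and $H\ge aX$ give
$$2\,{\rm Tr}_j(J_1^2-J_3^2)e^{-H}=(c-a)\int_0^1{\rm Tr}_j\big(Te^{-xH}Te^{-(1-x)H}\big)dx\le(c-a)e^{-aX}\,{\rm Tr}_jT^2 .$$
Moreover ${\rm Tr}_jJ_3^2e^{-H}\ge e^{-cX}nX/3$. Hence
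$$(c\partial_c-a\partial_a)Z\le\frac{c-a}{30}\Big[a\,(4Z_0''+3Z_0')(a)+10Z_0'(c)\Big].\tag{4.5}$$
The same argument bounds $(b\partial_b-a\partial_a)Z$ by the same bracket times $(b-a)/30$.

By (2.1), the bracket equals
$$2\sqrt\pi\Big[a^{-5/2}e^{a/4}\big(15-\tfrac{15}2a+a^2+\varepsilon_1\big)-c^{-5/2}e^{c/4}\big(15-\tfrac52c+\varepsilon_2\big)\Big].$$
Here $|\varepsilon_i|<10^{-4}a$, because $a\le1.5$ and $c<1.8$. We have $(c/a)^{5/2}\le1+0.3125a+0.031a^2$, so
$$(c/a)^{5/2}\big(15-\tfrac{15}2a+a^2\big)\le15-2.81a-0.68a^2<15-\tfrac52c-0.3a .$$
Thus the bracket is negative.

Now deform $(a,b,c)$ at constant product, first to $(p,p,c)$ and then through triples $(s,s,c')$ to $(t,t,t)$. The hypothesis of this case persists along the path, and $Z$ increases strictly. Hence $Z<Z_0(t)$.

### Case 2: $a+a^2/8<c\le16t/9$

Here $c\le\frac83$. Put $y=1-p/c$. Then $t=c(1-y)^{2/3}$ and $y\le\frac{37}{64}$.

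With $g=c-s$, the inequality $e^{-g/4}\le1-g/4+g^2/32$ gives
$$M(s)\le e^{c/4}\Big[1-\frac g6-\Big(\frac1{12c}-\frac1{32}\Big)g^2\Big].$$
The right side is concave in $s$. By Jensen's inequality $\mathbb EM\le e^{c/4}(1-z)$, where
$$z=\frac{cy}6+\frac{cy^2}{12}-\frac{c^2y^2}{32}\ge\frac{cy}6 .$$
Using $\ln(1-z)\le-z-z^2/2-z^3/3$, we obtain
$$\ln\mathbb EM-\frac t4\le cy^2\Big[\frac{1-(1-y)^{2/3}-2y/3}{4y^2}-\frac1{12}+\frac{5c}{288}-\frac{c^2y}{648}\Big].$$
The bracket increases with $c$. It is convex in $y$, since its first term has a power series with positive coefficients. At $c=\frac83$ it equals $-\frac1{108}$ for $y=0$ and $-0.00442$ for $y=\frac{37}{64}$. So it is below $-\frac1{230}$.

Next, $a/c\ge p^2/c^2=(1-y)^2$, and by hypothesis $1-a/c>\frac c8(a/c)^2$. These give $2y>c(1-y)^4/8$, which forces $y>c/26$. Therefore
$$\ln\mathbb EM-t/4<-6\cdot10^{-6}c^3 .$$
As $\iota(c)<1.3\cdot10^{-6}c^3$ and $\eta<2\cdot10^{-10}c^3$, Eqs. (4.1) and (4.3) finish this case.

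### Case 3: $16t/9\le c\le3t$

Put $r=\sqrt{t/c}\in[3^{-1/2},\frac34]$, so that $p=cr^3$. Then $\mathbb EM=1+p\langle q(s)\rangle$, where
$$q(s)=\frac{e^{s/4}-1}s+\Big(1-\frac sc\Big)\frac{e^{c/4}}{12}.$$
The function $q$ is convex, and its power series shows that $q(0)-q(c)\ge\frac1{12}-\frac c{96}>0$. Also $\langle s/c\rangle\ge r^3>0.19$. Bounding $q$ by its chord gives
$$\mathbb EM\le\bar M:=1+p\,[0.81\,q(0)+0.19\,q(c)]=1+\sum_{k\ge1}\beta_k\,r^{3-2k}\frac{(t/4)^k}{k!},$$
where $\beta_1=1.27$ and $\beta_k=0.27k+0.19$ for $k\ge2$.

Since $e^{t/4}<1.46$, it suffices to show that $\bar M+1.46(\iota+\eta)<e^{t/4}$. At fixed $t$ the left side is convex in $\ln r$, so only the two endpoints in $r$ matter. At fixed $r$, the quotient $(e^{t/4}-\bar M)/t$ is concave in $t$, because $\beta_kr^{3-2k}\ge1$ for $k\ge3$. The quotient $(\iota+\eta)/t$ increases with $t$. The following values therefore suffice.

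| $r$ | $(e^{t/4}-\bar M)/t$ at $t\to0$ | the same at $t=\frac32$ | $1.46(\iota+\eta)/t$ at $t=\frac32$ |
|---|---|---|---|
| $3/4$ | $>0.011$ | $>0.002$ | $<0.0001$ |
| $3^{-1/2}$ | $>0.066$ | $>0.015$ | $<0.006$ |

### Case 4: $c\ge3t$

By symmetry and convexity, $Z(a,b,c)\le Z(0,a+b,c)$. Put $u=t^{1/3}$ and $S_0=2t^{3/4}$.

**(a) Suppose $c\ge13.5u$.** Then $Z\le Z(0,3t/4,13.5u)$. This is the only step of the section that uses $a+b\ge3t/4$.

Apply (4.4) with $c_1=11u$, noting that $\gamma\ge13u$. The result is $We^{-t/4}\le I+II$, where
$$I=\frac{\sqrt u\,R_{13}(u)}{2\sqrt\pi\,e^{u^3/4}},\qquad II=\frac{w(u)\,R_2(u)}{2\sqrt\pi\,e^{u^3/4}},$$
$$R_k(u)=\frac83\Big(u+\frac1k\Big)+\frac{u^4}3+\frac{3u^7}{64},\qquad w(u)=\sqrt u\,(\Theta(11u)-1).$$

The term $I$ is increasing, since $\frac12+u/(u+\frac1{13})\ge\frac34u^3$ for $u^3\le\frac32$. Comparison with an integral gives $w\le2\sqrt{\pi/11}$, and $w$ decreases term by term for $u\ge\frac2{11}$.

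On each interval below, evaluate $I$ and $R_2$ at the right end. In $II$, evaluate the exponential at the left end.

| interval of $u$ | $w\le$ | $I\le$ | $II\le$ |
|---|---|---|---|
| $(0,\,0.4]$ | 1.069 | 0.225 | 0.727 |
| $[0.4,\,0.75]$ | 0.437 | 0.510 | 0.419 |
| $[0.75,\,1]$ | 0.221 | 0.715 | 0.246 |
| $[1,\,(3/2)^{1/3}]$ | 0.128 | 0.820 | 0.143 |

In every row $I+II<0.97<1-\eta$.

**(b) Suppose $a+b\ge S_0$ and $c\ge S_0$.** Then $Z\le Z(0,S_0,S_0)$. By Lemma 3,
$$We^{-t/4}\le\tfrac18\pi^{3/2}e^{(S_0-t)/4}<0.95 .$$

**(c) Suppose neither (a) nor (b) applies.** If $a+b<S_0$, then $A<t^{3/4}$. If $c<S_0$, then $3t<S_0$, so $t<\frac{16}{81}$ and $A\le c<0.6$. In both situations $A\le\frac58+\frac t2$. By (4.1) and (4.2),
$$W\le\theta(c)\big(1+\kappa\,t^{3/2}c^{-1/2}\big),\qquad\kappa=\tfrac{79}{192}+\tfrac t{16}.$$

The right side is convex in $c$ on $[3t,13.5u]$. Indeed, $\theta$ is convex for $c\le2\pi^2$, and $\theta/\sqrt c$ is proportional to $\Theta$. So it suffices to check the endpoints:

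- At $c=3t$ we have $\theta\le1+0.00021t$ and $t^{3/2}c^{-1/2}=t/\sqrt3$.
- At $c=13.5u$, maximizing $u^{-3}e^{-4\pi^2/(13.5u)}$ gives $\theta\le1+0.108t$. Also $t^{3/2}c^{-1/2}\le0.3116t$.

At both ends,
$$W\le1+0.238t+0.037t^2+0.0026t^3<e^{t/4}-0.003t<e^{t/4}(1-\eta).$$
This proves Theorem 1 for $t\le\frac32$.

## 5 Partition Function at Low Temperature

We now normalize $abc=1$, so that $a+b\ge\frac34$, and put $D(t)=Z_0(t)-Z(ta,tb,tc)$. Section 4 gives $D(\frac32)>0$. It is enough to show that $e^{2t}D$ is nondecreasing for $t\ge\frac32$.

Define
$$\chi(\lambda)=(\lambda-2)e^{-(\lambda-3/4)t},\qquad\varphi(\lambda)=\max(2-\lambda,0)\,e^{-\frac32(\lambda-3/4)}.$$
The function $\varphi$ is convex and nonincreasing, and $\chi\ge-\varphi$ for $\lambda\ge\frac34$. Differentiation gives
$$e^{-5t/4}\,(e^{2t}D)'=\sum_{j\ge1/2}G_j,\qquad G_j=n\,{\rm Tr}_j\,\chi(H)-n^2\chi(X).$$
Write $e_1=3(1+x)$, where $x>0$. The lowest spin contributes
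$$G_{1/2}\ge5-4\varphi(e_1/4).\tag{5.1}$$

### Spins $j\ge\frac32$

We first show that all their eigenvalues are at least 2.

- For half-odd $j$, Eq. (2.2) gives $H\ge\frac14(9a+5b+c)\ge\frac34\,45^{1/3}>2$.
- For integer $j\ge3$, it gives $H\ge3(a+b)>2$.
- For $j=2$ we need $3e_2\ge2e_1-1$. This holds because
$$3e_2-2e_1+1=(a+b)(3c-2)+\frac3c-2c+1\ge\frac c4+\frac3c-\frac12>0 .$$

Hence $\chi(H)\ge0$ for these spins, and
$$\sum_{j\ge3/2}G_j\ge-\sum_{j\ge3/2}n^2(X-2)e^{-\frac32(X-3/4)}>-0.351 .\tag{5.2}$$

A sharper bound holds when $e_1\le3.5$. Since $e_1\ge c+2/\sqrt c$, we then have $c\le2.13$. By (2.2),
$$H\ge\frac c4+\frac{3\sqrt5}{2\sqrt c}>2.8\quad\big(j=\tfrac32\big),\qquad H\ge\frac{4\sqrt2}{\sqrt c}>\frac{10}3\quad(j\ge2).$$

The function $\chi$ is concave below $2+2/t$ and convex above it, and $2+2/t\le\frac{10}3$. So for $j\ge2$, $\chi$ lies above its tangent at $X$ on the whole spectrum. For $j=\frac32$ the same is true, provided it holds at $\lambda=2.8$. That condition reads
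$$\tfrac{16}{35}e^{0.95t}\ge1+0.95\big(t-\tfrac47\big).$$
It holds at $t=\frac32$ ($1.900>1.883$), and the left side grows faster.

The mean eigenvalue at spin $j$ is $(1+x)X$. Therefore
$$\sum_{j\ge3/2}G_j\ge x\sum_{j\ge3/2}n^2X\chi'(X)\ge-1.39\,x\qquad(e_1\le3.5).\tag{5.3}$$
The last sum is smallest at $t=\frac32$, where it equals $-1.386$.

### Small anisotropy: $e_1\le3.2$

Here $x\le\frac1{15}$ and $c\le1.64$. The right side of (5.1) is concave in $x$ and vanishes at $x=0$. Its value at $x=\frac1{15}$ gives $G_{1/2}\ge8.2x$.

Write the three spin-one eigenvalues as $2+v_i$, and let $a_i$ run over $a,b,c$. Then
$$v_i\ge2/\sqrt c-2\ge-0.44,\qquad\sum v_i=6x,\qquad\sum v_i^2=9x^2+\sum(a_i-1)^2 .$$
The ratio $(y-1)^2/(y-1-\ln y)$ increases with $y$ and is below $2.82$ at $y=1.64$. Since $\sum(a_i-1-\ln a_i)=3x$, it follows that $\sum v_i^2\le9.1x$.

For $v\ge-0.44$ we have $ve^{-vt}\ge v-v^2(e^{0.44t}-1)/0.44$. Thus
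$$G_1=3e^{-5t/4}\sum v_ie^{-v_it}\ge-3x\,e^{-5t/4}\big(20.7e^{0.44t}-26.7\big)\ge-6.2x .$$
The extremum in $t$ is $-6.16x$, attained at $t\approx1.565$. With (5.3), $\sum G_j\ge(8.2-6.2-1.39)x>0$.

### Large anisotropy: $e_1\ge3.2$

Bound $a+b\ge2/\sqrt c$ from below by the tangents at $c=\frac{16}9$ and $c=4$, and substitute $c=e_1-(a+b)$. This gives
$$a+b\ge S_*(e_1):=\max\Big\{\frac{144-27e_1}{37},\ \frac{12-e_1}7,\ \frac34\Big\}.$$

We claim that $G_1\ge-3\varphi(S_*)$. Since $b+c\ge2$, this is immediate when $a+c\ge2$. Otherwise $a\ge c^{-2}$ forces $c<1.62$ and $a>0.38$, so $e_1+a-S_*>2$. Convexity then gives
$$\varphi(a+b)+\varphi(a+c)\le\varphi(S_*)+\varphi(e_1+a-S_*)=\varphi(S_*),$$
which proves the claim.

Consequently $G_{1/2}+G_1\ge5-\Psi(e_1)$, where $\Psi=4\varphi(e_1/4)+3\varphi(S_*)$. The function $\Psi$ is convex between consecutive points of the following table, and nonincreasing after the last one.

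| $e_1$ | $3.2$ | $3.5$ | $141/38$ | $6.75$ |
|---|---|---|---|---|
| $\Psi\le$ | 4.850 | 4.554 | 4.563 | 4.057 |

For $3.2\le e_1\le3.5$ we get $\Psi+1.39x<4.95$, and we apply (5.3). For $e_1\ge3.5$ we get $\Psi+0.351<4.92$, and we apply (5.2). In both ranges $\sum G_j>0$. This completes the proof of Theorem 1. ∎

## 6 Discussions

At fixed volume, a small homogeneous deformation of the Einstein universe increases the condensate whether it is oblate, prolate or triaxial. The opposite first-order signs of Ref. 6 come from the opposite changes of volume. The enhancement holds at all temperatures until the first eigenvalue drops below its Einstein value. In the Taub universe this happens when the short radius falls below $\frac38\ell_0$.

The Fermi chemical potential obeys no such rule. Take spinless fermions at zero temperature, with $abc=1$ and a small deformation. The second particle occupies the level $e_1/4>\frac34$, while the sixth occupies $a+b<2$. The shift therefore changes sign with the particle number.

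We have not treated the statistical interparticle potential of Ref. 6, nonminimal coupling of the relativistic gas, or inhomogeneous deformations.

## APPENDIX A: Proofs of Lemmas 1 and 3

**Lemma 1.** Rearranging inside a sum over paths is an idea of Luttinger [13]. Here it is applied to the eigenvalue $K$ of $J_3$.

In the basis $|K\rangle$, the diagonal of $H$ is $E(K)=AX+(c-A)K^2$. The only other entries join $L-1$ to $L+1$, and they equal
$$-\frac\delta2\sqrt{(X-L^2)^2-L^2}.\tag{A.1}$$
Their modulus is at most $\delta(X-L^2)/2$.

Expand ${\rm Tr}_je^{-H}$ in a Dyson series in these entries, and insert this bound. The term of order $2r$ is a sum over $\binom{2r}r$ closed sequences of steps $\pm2$. It is integrated over times $s_i\ge0$ with $\sum s_i=1$, a simplex of volume $1/(2r)!$.

For fixed steps and times, the sum over the starting point has the form $\sum_K\prod_if_i(K+k_i)$ with integers $k_i$. Each $f_i$ is either $e^{-s_iE(K)}$ or $\delta(X-K^2)/2$, extended by zero outside $|K|\le j$. Since $c\ge A$, every $f_i$ is nonnegative, even, and nonincreasing in $|K|$.

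Such a function is a positive combination of indicators of centered intervals. An intersection of translated intervals has no more points than the shortest of them. So the sum is largest when all $k_i=0$. Summing over $r$ gives
$${\rm Tr}_je^{-H}\le\sum_Ke^{-E(K)}I_0\big(\delta(X-K^2)\big)=\Big\langle\sum_Ke^{-s(X-K^2)-cK^2}\Big\rangle ,$$
where $I_0$ is the modified Bessel function. Multiply by $n$ and sum over $j$. ∎

**Lemma 3.** Put $k=j-K$ and $l=j+K$. Then $X-K^2=kl+(k+l)/2$ and $n=k+l+1$. By symmetry, $n$ may be replaced by $2l+1$ in the sum for $Z(0,S,S)$. Summing over $k$ and then applying Poisson's formula gives
$$e^{-S/4}Z(0,S,S)=\sum_{l\ge0}\frac{l+\frac12}{\sinh\big(S(l+\frac12)/2\big)}=\frac{\pi^2}{S^2}\sum_{k\in\mathbb Z}(-1)^k\,{\rm sech}^2\frac{2\pi^2k}S\le\frac{\pi^2}{S^2}.$$

For the second bound, take $H=SJ_2^2+cJ_3^2$ and a unit vector $\xi$. Put $\phi(\psi)=\sum_K|\xi_K|e^{iK\psi}$. By (A.1), the off-diagonal entries have modulus at most $SX/4$, so
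$$(\xi,H\xi)\ge\big\langle\gamma|\phi'|^2+SX\sin^2\!\psi\,|\phi|^2\big\rangle .$$
Expand $\langle|\phi'+(\rho/2\gamma)\sin2\psi\,\phi|^2\rangle\ge0$ and integrate by parts. This gives
$$\gamma\langle|\phi'|^2\rangle\ge\big\langle[\rho-(2\rho+\rho^2/\gamma)\sin^2\!\psi]\,|\phi|^2\big\rangle .$$
Choosing $\rho$ so that $2\rho+\rho^2/\gamma=SX$, we find
$$H\ge\rho_\gamma(X):=\sqrt{\gamma^2+\gamma SX}-\gamma .$$

The function $e^{-\rho_\gamma(X)}$ is completely monotone in $X$. It therefore equals $\int e^{-sX}d\omega(s)$ for a probability measure $\omega$, and
$$\int s\,d\omega=\rho_\gamma'(0)=\frac S2,\qquad\int\frac{d\omega}s=\int_0^\infty e^{-\rho_\gamma}dX=\frac2S\Big(1+\frac1\gamma\Big).$$
By (B.2) below, the sum of $ne^{-sX}$ over integer $j$, or over half-odd $j$, is at most $1/s+\frac13+s/8$. Each of the two corresponding sums of $ne^{-\rho_\gamma}$ is thus at most $U(\gamma)$.

Use this bound for the lowest eigenvalue at each integer spin. For all other eigenvalues use $H\ge c_1J_3^2+\rho_{\gamma-c_1}(X)$ and the min-max principle. The result is (4.4). ∎

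## APPENDIX B: Proof of Lemma 2

Write $Z(s,s,c)=\sum_{K\in\mathbb Z/2}e^{-cK^2}F_K(s)$, where
$$F_K(s)=\sum_{j=|K|,|K|+1,\dots}n\,e^{-s(X-K^2)} .$$
The terms $e^{-cK^2}F_K$ are the Fourier coefficients of the heat kernel along the circle $e^{i\psi J_3}$. The kernel is positive, so they are at most $F_0$. Letting $c\to0$ gives the diamagnetic inequality $F_K\le F_0$.

Let $\nu$ run over $\frac12,\frac32,\dots$, and define
$$\Phi(\tau)=\sum_\nu2\tau\nu e^{-\tau\nu^2}=\tau e^{-\tau/4}F_0(\tau).$$
The Euler-Maclaurin formula for $f(x)=2\tau xe^{-\tau x^2}$ gives
$$\Phi=1+\frac\tau{12}+\frac{7\tau^2}{480}+\int_0^\infty\frac{B_6(\frac12)-B_6(\{x+\frac12\})}{720}\,f^{(6)}(x)\,dx .$$
The kernel lies in $[-1/15360,\,0]$. Also $f^{(5)}=-\tau^3H_6(y)e^{-y^2}$, where $y=\sqrt\tau x$ and $H_6$ is the Hermite polynomial.

On $y\ge0$ the extrema of $H_6e^{-y^2}$ lie at $y=0,\ 0.816,\ 1.674,\ 2.652$. Their values are $-120,\ 85.0,\ -28.1,\ 3.1$. The total rise is less than $237$, so
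$$\Phi(\tau)\le P(\tau):=1+\frac\tau{12}+\frac{7\tau^2}{480}+\frac{\tau^3}{64}.\tag{B.1}$$

We next show that
$$F_K(s)\le F_0(s)\le\frac1s+\frac13+\frac s8 .\tag{B.2}$$
For $s\le\frac32$, the quotient $(e^{s/4}P(s)-1-s/3)/s^2$ increases with $s$ and is below $0.117$ at $s=\frac32$.

For $s\ge\frac32$ we have $F_0-1\le3.02e^{-2s}$. On $[1.5,2.2]$ this convex function lies below $\frac49-\frac{119}{648}s$, as the endpoints show. That line is the tangent of the convex function $1/s+s/8-\frac23$ at $s=1.8$. For $s\ge2.2$,
$$3.02e^{-2s}<0.04<\frac1s+\frac s8-\frac23 .$$
This proves (B.2), and (4.2) follows at once.

For (4.3), assume by continuity that $g=c-s>0$. Then
$$Z(s,s,c)=e^{s/4}\sum_\nu\sum_{K\in\mathbb Z/2}2(K+\nu)\,e^{-gK^2-s(K+\nu)^2}.$$
For negative $K$, the terms with $|K+\nu|<|K|+\frac12$ cancel in pairs, and the remaining terms reproduce the sum for $|K|$.

Put $\tau=sg/c$. The exponent equals $-c(K+s\nu/c)^2-\tau\nu^2$, and Poisson summation in $K$ gives
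$$W(s,s,c)=e^{s/4}\sum_{k\in\mathbb Z}e^{-4\pi^2k^2/c}\sum_\nu e^{-\tau\nu^2}\Big[2\tau\nu\cos\frac{4\pi ks\nu}c+\frac{4\pi ks}c\sin\frac{4\pi ks\nu}c\Big].$$
Since $2\nu$ is an integer, the sine has modulus at most $4\pi|k|g\nu/c$. The bracket is therefore at most $2\tau\nu(1+8\pi^2k^2/c)$, and
$$W(s,s,c)\le(1+\iota(c))\,e^{s/4}\,\Phi(\tau).$$

Finally, $c\le\frac92$ gives $g\ge\tau+\frac29g^2$, and hence $g\ge\tau+\frac29\tau^2+\frac8{81}\tau^3$. Consequently
$$e^{g/4}\ge1+\frac\tau4+0.0868\tau^2+0.0385\tau^3\ge1+\frac{7\tau}{40}+\frac{3\tau^2}{16}.$$
The last step holds because $0.075-0.1007\tau+0.0385\tau^2$ has negative discriminant. By (B.1), $\Phi(\tau)\le1+\tau e^{g/4}/12$, which proves (4.3). ∎
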